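# One-dimensional fragments with a linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional tri-guarded fragment TGF₁ and the uniform one-dimensional fragment UF₁ extend two-variable logic with equality to relations of arbitrary arity. We prove that both remain decidable over finite linear orders, and over ω, when order atoms may be used freely. More generally, every relation definable in monadic second-order logic from the order and the unary predicates may serve as an atom, alongside any number of uninterpreted symbols of any arity. Minimal finite models have primitive recursively bounded size, spectra are ultimately periodic, and every sentence satisfiable over ω has a model based on an ultimately periodic word. In particular, the same decidability results hold for the Ackermann class with equality and arbitrary regular atoms.

## 1 Introduction

A first-order formula is *one-dimensional* if each of its blocks of like quantifiers leaves at most one variable free. The logic F₁ of all such formulas is undecidable [7], but it has two incomparable decidable fragments containing the two-variable fragment FO² with equality. In the *uniform* fragment UF₁ of Hella and Kuusisto [7, 10], the non-unary atoms combined under one block, except for equalities, must share their set of variables. In the *tri-guarded* fragment TGF₁ of Kieroński [9], a block involving more than two variables must have a guard. Without one-dimensionality, the tri-guarded fragment with equality is undecidable [13].

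Much of the usefulness of FO² comes from its tolerance of built-in relations, above all a linear order (Otto [14]; see [1] for recent results). Toruńczyk and Zeume [17] showed that even all atoms definable in monadic second-order logic, MSO, over a tree can be added. It is natural to ask whether this tolerance survives the passage to higher arities and more variables.

The known answers each give something up. Kieroński and Kuusisto [12] studied F₁ over words and trees, where decidability requires all uninterpreted symbols to be unary. Iso-Tuisku and Kuusisto [8] allowed uninterpreted symbols of any arity in UF₁, but subjected the order to the uniformity condition. They also showed that two orders used *freely*, that is, in the same way as equality, give undecidability. To our knowledge, the case of one freely used order has remained open. Eiter, Gottlob and Gurevich [3] proved that the Ackermann class ∃\*∀∃\*, with existentially quantified relations of any arity, defines only regular languages of finite words. Their words have a successor relation but no order.

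We remove these restrictions for finite words and ω-words. A *regular atom* is an MSO formula over the order and the unary predicates, used as an atomic formula. We show that TGF₁ and UF₁, with equality, uninterpreted symbols of any arity and freely used regular atoms, are decidable over both classes (Theorems 3 and 8). Table 1 compares this with earlier work.

| logic | built-in atoms | uninterpreted non-unary symbols | finite words |
|---|---|---|---|
| FO² | all regular | yes | decidable [17] |
| F₁ | order, successor | no | decidable [12] |
| UF₁ | order, used uniformly | yes | decidable [8] |
| ∃\*∀∃\* | successor | yes | decidable [3] |
| **UF₁, TGF₁** | **all regular, used freely** | **yes** | **decidable** |

*Table 1. The last row is new and subsumes, on finite words, the decidability statements above it.*

The difficulty is that a position may demand a relation between two *other* positions, arbitrarily far from it and from each other. Unboundedly many such demands can concern one position, so the word alone does not tell us where a model can be shortened. We use an averaging argument to find a long repetitive stretch that is only lightly constrained. The sunflower lemma then lets us move all outside demands out of a part of it, and that part can be cut or repeated. Redirecting witnesses to indistinguishable positions is a classical idea, and a combinatorial analysis of witness tuples already appears in [3].

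We do not settle satisfiability over arbitrary linear orders or over trees, nor the exact complexity. Unlike [3], we do not prove that the definable languages are regular.

## 2 Preliminaries

Signatures are finite. They consist of $<$, unary symbols, a set $\sigma$ of *uninterpreted* symbols of arity at least two and, for TGF₁ only, constants. A *word structure* has universe $\{1,\dots,N\}$ or $\{1,2,\dots\}$ and interprets $<$ as the natural order. Its unary predicates determine a word over a finite alphabet.

A *regular atom* is an expression $\chi(t_1,\dots,t_k)$, where $\chi$ is an MSO formula over $<$ and the unary symbols, and the $t_i$ are variables or constants. Equalities, order atoms, successor atoms and unary atoms are examples. Both logics below contain all regular atoms and are closed under Boolean connectives.

- **TGF₁[reg]** also contains all $\sigma$-atoms. If $\psi$ belongs to it and has at most two free variables, then $\exists x\,\psi$ belongs to it. If $\psi$ belongs to it and $\gamma$ is a $\sigma$-atom containing all free variables of $\psi$, then $\exists\bar x\,(\gamma\wedge\psi)$ belongs to it, provided that at most one variable remains free.
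- **UF₁[reg]** also contains all $\sigma$-atoms with a single variable. Let $\psi$ be a Boolean combination of its formulas and of $\sigma$-atoms that all have the same set of variables. Then $\exists\bar x\,\psi$ belongs to it, provided that at most one variable remains free.

A sentence is in *normal form* if it is a conjunction of *existential conjuncts* $\forall x\exists\bar y\,\psi$ and *universal conjuncts* $\forall\bar x\,\theta$, where $\psi$ and $\theta$ are Boolean combinations of atoms, and the following holds.

- For TGF₁[reg], each $\theta$ has at most two variables, or has the form $\gamma\to\theta'$ for a $\sigma$-atom $\gamma$ containing all its variables.
- For UF₁[reg], all $\sigma$-atoms of each $\theta$ have the same set of variables, called its *live* variables.

**Lemma 1.** *From a sentence $\varphi$ of either logic one can compute finitely many normal form sentences, with additional unary symbols, such that a word structure satisfies $\varphi$ iff it has an expansion satisfying one of them.*

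This is the usual conversion [9, 10]. For UF₁[reg], first name every one-variable $\sigma$-atom by a unary symbol, defined by a universal conjunct. Then repeatedly replace an innermost block $\exists\bar y\,\psi(x,\bar y)$ by a fresh atom $P(x)$, adding $\forall x\exists\bar y\,(P(x)\to\psi)$ and $\forall x\bar y\,(\psi\to P(x))$. For a block without free variables, guess its truth value and add the corresponding conjunct.

We use three classical results.

- **Büchi [2].** Given finitely many MSO-definable languages, one can compute a morphism $\eta$ into a finite monoid $M$ with the following property. Membership of a finite word $u$ in each language depends only on $\eta(u)$. Membership of $u_0u_1\cdots$, with all $u_i$ nonempty, depends only on the sequence $\eta(u_0),\eta(u_1),\dots$, and is decidable for sequences $s,e,e,\dots$.
- **Simon [15].** Every nonempty finite word has a factorisation tree of height at most $9|M|$, with letters as leaves, in which the children of any node with more than two children all have the same idempotent image under $\eta$.
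- **Erdős and Rado [4].** Among more than $s!(t-1)^s$ distinct sets of size $s$ there are $t$ forming a *sunflower*: all their pairwise intersections equal one set, the *kernel*.

## 3 Patch systems

We first reduce both logics to one combinatorial problem.

Fix $\sigma$ and a number $n$. A *patch* on a word $w$ is a $\sigma$-structure whose universe consists of at most $n$ positions, one of which is its *owner*. Two patches *agree* if they induce the same structure on their intersection. A *patchwork* is a set of pairwise agreeing patches with distinct owners.

The *shape* of a patch $P$ is its isomorphism type as an ordered $\sigma$-structure. Its *marking* $w_P$ is the word $w$ with the positions of $P$ marked and the owner marked in a special way. We regard $w$ itself as a word with no marks.

A *patch system* consists of $\sigma$, $n$, an MSO-definable language $L$, and an MSO-definable language $L_\tau$ of marked words for each shape $\tau$. A patch $P$ of shape $\tau$ is *allowed* if $w_P\in L_\tau$. A *solution* is a word in $L$ with a patchwork of allowed patches in which every position is an owner.

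**Lemma 2.** *From a normal form sentence one can compute a patch system that has a solution on a given universe iff the sentence has a word model on that universe. The model obtained from a solution reads its unary predicates off the word of the solution.*

*Proof.* Let $n$ exceed the number of constants plus the total number of existentially quantified variables. In both cases an allowed patch must contain witnesses for its owner for all existential conjuncts. Here $\sigma$-atoms are evaluated in the patch and regular atoms in the whole word.

*The uniform case.* A *table* on a nonempty finite set $S$ of positions assigns truth values to the $\sigma$-atoms whose set of arguments is exactly $S$. Under any assignment, a universal conjunct refers to at most one table. Call a table on $S$ *admissible* if it makes each universal conjunct true under every assignment that maps its live variables onto $S$. For a fixed table, this is an MSO property of the elements of $S$.

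We require all tables of an allowed patch to be admissible. The language $L$ says that the universal conjuncts without $\sigma$-atoms hold, and that every nonempty set of size at most the maximal arity has an admissible table.

A model gives a solution by taking induced substructures as patches. Conversely, given a solution, give $S$ its table from a patch containing $S$, if there is one, and any admissible table otherwise. This is well defined because patches agree, and the result is a model.

*The tri-guarded case.* Extend the alphabet to indicate the constants, and to give each position $u$ a *label* listing the true $\sigma$-atoms whose arguments are among $u$ and the constants. Call a $\sigma$-structure on a set containing the constants *legal* if it is consistent with the labels of its positions and satisfies all universal conjuncts with variables ranging over that set.

We require an allowed patch to contain the constants and to be legal. The language $L$ says that each constant is indicated exactly once, and that any two non-constant positions, together with the constants, carry some legal structure. Again a model gives a solution.

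Conversely, take the union of the patches of a solution. For each pair of non-constant positions lying in no common patch, add a legal structure provided by $L$. The labels prevent conflicts. Make all remaining $\sigma$-atoms false. Now every pair of positions, and every tuple satisfying a $\sigma$-atom, lies in a legal substructure. Hence the universal conjuncts hold, and the patches supply the witnesses. ∎

## 4 Small model property

**Theorem 3.** *For every sentence $\varphi$ of TGF₁[reg] or UF₁[reg] one can compute numbers $D,d\ge1$, bounded primitive recursively in $|\varphi|$, such that:*

1. *if $\varphi$ has a finite word model, it has one of size at most $D$;*
2. *if $\varphi$ has a word model of finite size $N>D$, it has one of size $N+d$.*

*In particular, satisfiability over finite words is decidable, and the spectrum of $\varphi$ is ultimately periodic.*

By Lemmas 1 and 2 it suffices to prove this for solutions of a patch system. Fix one, and let $\eta$ be a morphism for $L$ and all $L_\tau$, as in Büchi's theorem. The *value* of a patch $P$ is its shape together with $\eta(w_P)$. It determines whether $P$ is allowed.

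The next four lemmas concern arbitrary patchworks on finite words, so some positions may own no patch. All bounds depend only on the system and the stated parameters.

*Runs and windows.* A *run* is a sequence of consecutive nonempty factors, called *blocks* and numbered $1,\dots,m$, that have the same idempotent image $e$. The *cut* $z$ is the border after block $z$. For $r\le z\le m-r$, the *window* $W_r(z)$ consists of the positions in blocks $z-r+1,\dots,z+r$. The *neighbourhood* $N_r(z)$ is the union of $W_r(z)$ and all patches meeting it.

The *load* of a set $X$ of positions is
$$|X|+\sum_P |P\cap X|.$$
The whole word $w$ has load at most $(n+1)|w|$.

A *cluster* of a patch $P$ is the part of $P$ lying in a maximal sequence of consecutive blocks that all meet $P$. It spans at most $n$ blocks. If the owner lies in the run, we call the cluster containing it the *owner's cluster*. Every nonempty stretch of unmarked blocks has image $e$, so the value of a patch does not depend on the lengths of such stretches.

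*Twins.* Cuts $z,z'$ are *$r$-twins* if their windows of radius $r$ are disjoint and there is a bijection $g\colon N_r(z)\to N_r(z')$ such that:

- $g$ translates $W_r(z)$ onto $W_r(z')$, preserving letters and block borders;
- $g$ maps the patches meeting $W_r(z)$ isomorphically onto the patches meeting $W_r(z')$, owners being disregarded;
- $g$ fixes every position of $N_r(z)\cap N_r(z')$.

A position of $N_r(z)\cap W_r(z')$ would be fixed by $g$, and so would belong to both windows. Hence twins satisfy
$$N_r(z)\cap W_r(z')=\emptyset. \tag{1}$$

**Lemma 4.** *For all $r$ and $\Lambda$ there is a number $R(r,\Lambda)$ such that, among any $R(r,\Lambda)$ cuts whose windows of radius $r$ have load at most $\Lambda$, some three are pairwise $r$-twins.*

*Proof.* Keep the cuts of one residue class modulo $2r$, so that the windows are disjoint. Each neighbourhood has at most $n\Lambda$ positions, and is therefore the neighbourhood of at most $n\Lambda$ of these cuts. If we started with enough cuts, we can thus keep many whose neighbourhoods are distinct and of equal size. By the Erdős–Rado theorem, we can further keep any prescribed number whose neighbourhoods form a sunflower.

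Enumerate each neighbourhood in increasing order. In terms of this enumeration, record the window with its letters and block borders, the patches meeting the window, and the kernel. There are boundedly many possible records, so three cuts have the same one. The order-preserving bijections between their neighbourhoods map the kernel onto itself, and hence fix it pointwise. They witness that the cuts are twins. ∎

*Clearing a window.* A window is *clear* if every cluster that meets it is the owner's cluster of its patch.

**Lemma 5.** *For all $C$ and $\ell$ there is $m_0$ with the following property. Suppose a run has $m\ge m_0$ blocks and load at most $Cm$. Then the patches can be modified, keeping their owners and values, so that they still form a patchwork and some window $Z$ of radius $\ell$ is clear and has load at most $8nC\ell$.*

*The modification moves positions of patches only within the run. A position moves to the right only if it lies in a cluster to the right of the owner's cluster.*

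*Proof.* Put $r_0=\ell$ and, for $0\le i<n$,
$$\Lambda_i=8nCr_i,\qquad R_i=R(r_i,\Lambda_i),\qquad K_i=8nR_i,\qquad r_{i+1}=r_i+K_i .$$
Let $m_0=8r_n$.

*Choosing the window.* Fix $i<n$. The loads of all windows of radius $r_i$ sum to at most $2r_iCm$. So at most $m/4n$ of these windows have load greater than $\Lambda_i$. Call the other cuts for which this window is defined *$i$-light*.

Divide the cuts $1,\dots,m$ into at most $2m/K_i$ intervals of at most $K_i$ cuts each. Call an $i$-light cut *$i$-central* if it is the middle one of three pairwise $r_i$-twins in its interval. By Lemma 4, each interval has fewer than $R_i$ cuts that are $i$-light but not $i$-central. This makes at most $m/4n$ such cuts altogether.

Finally, $W_{r_n}(z)$ is undefined for at most $2r_n\le m/4$ cuts. Summing over $i$, we have excluded at most $3m/4$ cuts. Hence some cut $z$ has $W_{r_n}(z)$ defined and is $i$-central for every $i<n$.

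Write $Z_i=W_{r_i}(z)$ and $Z=Z_0$. For $i<n$, let $z_i^-<z<z_i^+$ be the three twins. Let $T_i^\pm=W_{r_i}(z_i^\pm)$, and let $g_i^\pm\colon N_{r_i}(z)\to N_{r_i}(z_i^\pm)$ be the corresponding bijections. The *targets* $T_i^\pm$ lie in $Z_{i+1}\setminus Z_i$ and avoid the first and last blocks of $Z_{i+1}$. In particular, all $2n$ targets are pairwise disjoint.

*Moving clusters.* Patches that do not meet $Z$ are left alone. Let $P$ meet $Z$. It has at most $n-1$ positions outside $Z$, so we can choose $i<n$ such that $P$ avoids $Z_{i+1}\setminus Z_i$. Every cluster of $P$ meeting $Z_i$ then lies inside $Z_i$.

If the owner is not in $Z_i$, move all these clusters by $g_i^-$. Otherwise, move those to the left of the owner's cluster by $g_i^-$, and those to its right by $g_i^+$. Transport the $\sigma$-structure along with the positions, and call the resulting patch $P'$.

Both before and after the move, the marking on $Z_{i+1}$ consists of the same marked factors in the same order. They are separated and surrounded by nonempty stretches of unmarked blocks. Thus $P'$ has the same value as $P$. The window $Z$ is now clear, and its load has not increased.

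*Agreement of two modified patches.* A patch meeting $Z$ lies in $N_{r_i}(z)$ for every $i<n$. By (1), before its modification it avoids all targets. Let $\pi$ act as $(g_i^\pm)^{-1}$ on each target $T_i^\pm$, and as the identity elsewhere. This single map sends every modified patch isomorphically onto its old version. The old versions agree, so the modified patches agree.

*Agreement with an unmodified patch.* Let $Q$ be unmodified and let $U=P'\cap Q$. If $U$ contains no moved position, then $P'$ and $P$ induce the same structure on $U$, and we are done.

Otherwise $U$ meets a target, say $T_i^-$, where $i$ is the index chosen for $P$. Then $Q\subseteq N_{r_i}(z_i^-)$. By (1) applied to $z_i^-$ and $z_i^+$, the set $U$ avoids $T_i^+$. Its unmoved positions lie in $N_{r_i}(z)\cap N_{r_i}(z_i^-)$, so they are fixed by $g_i^-$. Therefore $\pi$ coincides with $(g_i^-)^{-1}$ on all of $U$. The latter map sends $Q$ isomorphically onto a patch of the old patchwork, and that patch agrees with $P$. Hence $Q$ agrees with $P'$. The case of $T_i^+$ is symmetric. ∎

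*Loops.* A *loop* is a pair $z<z'$ of $n$-twins whose windows lie in a clear window $Z$ and avoid its first and last blocks.

Given $C$, apply Lemma 5 with $\ell=R(n,16n^2C)+2n+1$. Exactly $2\ell-2n-1$ windows of radius $n$ lie in $Z$ and avoid its end blocks. Their loads sum to at most $2n\cdot 8nC\ell$, so at most $\ell$ of them have load greater than $16n^2C$. Lemma 4, applied to the others in the modified patchwork, gives a loop. We have therefore found a computable number $m(C)\ge3$ with the following property.

> (∗) If a run has $m\ge m(C)$ blocks and load at most $Cm$, then after the modification of Lemma 5 it contains a loop. The factor between the two cuts of the loop has length at most $8nC\ell$, a bound depending only on $C$.

*Cutting and pasting.* Split the word as $w=w_1w_2w_3$ at the cuts $z,z'$ of a loop.

**Lemma 6.** *For every $k\ge0$, the word $w_1w_2^kw_3$ carries a patchwork in which a position is an owner iff its original was, and then owns a patch of the same value. Positions outside $Z$ are not moved.*

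*If no patch owned in $w_1w_2$ has a position to the right of $Z$, then $w_1w_2^\omega$ also carries a patchwork with the corresponding owners and shapes. The marking of each new patch consists of a finite prefix followed by unmarked blocks. This prefix has the same image as the old marking up to the end of $Z$.*

*Proof.* The *parts* of the new word are $w_1$, the copies of $w_2$ and, in the finite case, $w_3$. The *seam* of two consecutive parts consists of the last $n$ blocks of the first and the first $n$ blocks of the second. Since $z,z'$ are twins, every seam reads exactly as $W_n(z)$, and also as $W_n(z')$. Since $w_2$ has at least $2n$ blocks, different seams are disjoint. Let $Z^*$ be the portion of the new word that replaces $Z$.

Each part $X$ has a *chart*, a partial map from old positions to new ones. It sends:

- the original of $X$ to $X$;
- the $n$ blocks before the original to the $n$ blocks before $X$, unless $X$ is $w_1$;
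- the $n$ blocks after the original to the $n$ blocks after $X$, unless $X$ is $w_3$;
- every surviving position outside $Z$ to itself.

The chart is injective and preserves order and letters. Because $Z$ is clear, its domain contains every patch owned in the original of $X$. We equip the positions of $X$ with the images of these patches.

Inside $Z$ and $Z^*$, the domain and the image of the chart read alike. Both are preceded by at least one further block of $Z$ or $Z^*$, respectively, unless $X$ is $w_1$. Both are followed by at least one unless $X$ is $w_3$. All these further blocks are unmarked. This proves the claims about values and markings.

It remains to check agreement. Patches transported by the same chart agree. Suppose that $P$ and $Q$ are transported by the charts of different parts, and let $U$ be the intersection of their images. If $U$ avoids $Z^*$, both charts are the identity on $U$, and we are done.

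Otherwise the two parts are consecutive, and $U\cap Z^*$ lies in their seam. The first chart identifies this seam with $W_n(a)$ and the second with $W_n(b)$, for some $a,b\in\{z,z'\}$. If $a=b$, the two preimages of each position of $U$ coincide, and we are done again.

If $a\ne b$, then $P$ meets $W_n(a)$ and $Q$ meets $W_n(b)$. Hence $U\setminus Z^*$ lies in both neighbourhoods and is fixed by the twin bijection $g\colon N_n(a)\to N_n(b)$. So $g$ sends the first preimage of each position of $U$ to its second preimage. It also sends $P$ isomorphically onto an old patch, which agrees with $Q$. Therefore the images of $P$ and $Q$ agree. ∎

*Finding a lightly loaded run.* Put $h=9|M|$, and define
$$D_h=n+1,\qquad D_{j-1}=2D_j\cdot m(2D_j)\quad(1\le j\le h),\qquad D=D_0 .$$

**Lemma 7.** *Let $w=u_0\cdots u_p$, with all factors nonempty, carry a patchwork. If $|w|>D(p+1)$, then some $u_i$ contains a run to which (∗) applies, with $C=2D_j$ for some $1\le j\le h$.*

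*Proof.* Take a Simon tree for each $u_i$, and insert nodes with one child so that all leaves have depth $h$. Let $\nu_j$ be the total number of nodes of depth $j$, and let $\Lambda$ be the load of $w$. Assume that there is no run as required. We show by downward induction that $\Lambda\le D_j\nu_j$. For $j=h$ this is the bound $\Lambda\le(n+1)|w|$.

Assume it for some $j\ge1$. Consider a node of depth $j-1$ with $m$ children. If $m\ge m(2D_j)$, its children form a run, so by assumption its load exceeds $2D_jm$. Summing over the nodes of depth $j-1$ gives
$$\nu_j\le m(2D_j)\,\nu_{j-1}+\frac{\Lambda}{2D_j}\le m(2D_j)\,\nu_{j-1}+\frac{\nu_j}{2}.$$
Thus $\nu_j\le2m(2D_j)\,\nu_{j-1}$, and $\Lambda\le D_{j-1}\nu_{j-1}$.

For $j=0$ we obtain $|w|\le\Lambda\le D(p+1)$, a contradiction. ∎

*Completing the proof of Theorem 3.* Take a finite solution of length greater than $D$. Lemma 7 with $p=0$, followed by (∗), yields a solution on the same word that has a loop. Deleting or repeating $w_2$ does not change the image of the word. By Lemma 6, the words $w_1w_2^kw_3$ therefore all carry solutions.

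Taking $k=0$ shortens the solution, which proves (1) of the theorem. For (2), let $d$ be the factorial of the largest length bound in (∗) over $C=2D_1,\dots,2D_h$, and take $k=1+d/|w_2|$.

The function $R$ is elementary in its arguments and the size of the system. The function $m(\cdot)$ is obtained from it by $n$ iterations, and $D$ by $h$ further iterations. The system and the monoid are computable primitive recursively from the sentence. Hence $D$ and $d$ are primitive recursively bounded. ∎

No elementary bound is possible, since a regular atom may be an arbitrary MSO sentence about words [16].

## 5 Infinite words

**Theorem 8.** *Satisfiability over ω-words is decidable for TGF₁[reg] and for UF₁[reg]. Every satisfiable sentence has a model whose underlying word is ultimately periodic.*

Fix a patch system again, and let $\eta$ and $D$ be as in Section 4. We say that $se^\omega$ is *accepted* by one of its languages if the words with a factorisation of images $s,e,e,\dots$ belong to that language.

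A *sketch of order $p$* consists of an idempotent $e$, a finite word $w=u_0\cdots u_p$ with nonempty factors, and a patchwork on $w$, such that:

- **(a)** $\eta(u_i)=e$ for $1\le i\le p$;
- **(b)** the owners are exactly the positions of $u_0\cdots u_{p-1}$;
- **(c)** a patch owned in $u_i$ lies in $u_0\cdots u_{i+1}$;
- **(d)** $\eta(w)e^\omega$ is accepted by $L$, and $\eta(w_P)e^\omega$ is accepted by $L_\tau$ for each patch $P$ of shape $\tau$.

Put $C=3(n+1)D$ and $p=m(C)+1$. We claim that the system has an infinite solution iff it has a sketch of order $p$ and length at most $D(p+1)$. The latter condition can be tested by exhaustive search.

*From a solution to a short sketch.* By Ramsey's theorem, the word of an infinite solution factorises as $u_0u_1\cdots$ with $\eta(u_i)=e$ for all $i\ge1$ and some idempotent $e$. Only finitely many patches are owned in each factor, so by merging consecutive factors we can ensure (c). Keeping $u_0\cdots u_p$ and the patches owned before $u_p$ gives a sketch of order $p$.

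Take a shortest such sketch. If its length exceeded $D(p+1)$, then Lemma 7, property (∗) and Lemma 6 with $k=0$ would shorten one factor $u_i$. These operations move positions only inside $u_i$. They keep $u_i$ nonempty and preserve its image, the ownership of surviving positions, and the values of patches. The result would be a shorter sketch, which is impossible.

*From a short sketch to a solution.* The factors $u_1,\dots,u_{p-1}$ form a run of $m(C)$ blocks. Its load is at most
$$(n+1)D(p+1)\le C(p-1),$$
so (∗) applies. By (c), no cluster lies to the right of an owner's cluster. The modification of Lemma 5 therefore moves positions only to the left, and preserves (a)–(d).

Let $z<z'$ be the resulting loop, and split $w=w_1w_2w_3$ accordingly. By (c), every patch owned in $w_1w_2$ ends no later than in block $z'+1$, which belongs to $Z$. So Lemma 6 gives a patchwork on $w_1w_2^\omega$. By (b), every position is an owner.

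For a patch $P$ owned in $w_1w_2$, the old marking to the right of $Z$ consists of unmarked factors of image $e$, and the last block of $Z$ is unmarked as well. Thus the marking of every copy of $P$ has a factorisation with images $\eta(w_P),e,e,\dots$. Likewise, $w_1w_2^\omega$ has a factorisation with images $\eta(w),e,e,\dots$. By (d), the new word is in $L$ and all its patches are allowed.

This proves the claim. The solution we built lives on an ultimately periodic word, so Theorem 8 follows from Lemmas 1 and 2. ∎

## 6 Variations on the built-in relations

Regular atoms can encode built-in relations other than an order.

**Theorem 9.**

1. *UF₁ with one freely used linear order is decidable over finite orders and over ω.*
2. *The Ackermann class ∃\*∀∃\*, with equality, arbitrary uninterpreted relations and regular atoms, is decidable over finite words and over ω-words.*
3. *Finite satisfiability of TGF₁ and of UF₁, with equality, is decidable in the presence of any number of freely used nested equivalence relations $E_1\subseteq\dots\subseteq E_k$.*
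4. *The same holds in the presence of one freely used binary symbol interpreted as the graph of a permutation.*

Part (1) is a special case of Theorems 3 and 8. For (2), replace the leading existential variables by constants, and guard the trailing existential block by a fresh symbol. This gives a TGF₁[reg] sentence satisfiable over the same universes.

For (3), a finite structure can be ordered so that all equivalence classes are intervals. Mark the first position of each $E_i$-class by a fresh unary symbol. Each $E_i$ is then a regular atom, and nesting is a regular condition on the marks. For (4), list the elements of each cycle consecutively and mark the first one. In both cases, a guard using a built-in symbol has at most two variables, so the unguarded rule of TGF₁[reg] covers it. Earlier results on UF₁ with a single equivalence are in [11], and results on the guarded fragment with nested equivalences are in [5].

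*Limits.* Consider the sentence
$$\forall xyx'y'\,\big(Vxy\wedge\neg\mathit{End}(x)\wedge x'=x+1\wedge y'=y+1\;\to\;Vx'y'\big).$$
It propagates $V$ along two factors of a word, so that they can be compared letter by letter. The standard encoding of Turing machine computations then gives undecidability. The sentence is one-dimensional, so guardedness and uniformity cannot both be dropped. The same propagation can be expressed by a guarded existential block that leaves $x$ and $y$ free, so one-dimensionality cannot be dropped from TGF₁[reg] either. Finally, a second freely used order makes UF₁ undecidable [8].

*Acknowledgement of method.* The completion of structures in Lemma 2 follows the familiar model constructions for FO² [6] and for the one-dimensional fragments [9, 10]. The use of MSO formulas as atoms is taken from [17].
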